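\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the dimension constraints for intermediate curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
	In \cite{Xu} Xu constructed non-split metrics of nonnegative $m$-intermediate curvature on $T^m\times S^{n-m}$ whenever $n(m-2)\geq m^2-2$. Thus rigidity fails from dimension 7 on, and the obstruction of Brendle-Hirsch-Johne fails from dimension 8 on. We prove Xu's theorem without computing the curvature tensor of these metrics, using one identity for the symmetrization of a metric along a hypersurface. The same identity gives a short proof of rigidity in all dimensions $n\leq6$.
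\end{abstract}

\section{Introduction}

This paper concerns the dimensions in which a torus factor obstructs positive intermediate curvature. This quantity is the Ricci curvature when $m=1$, and half the scalar curvature when $m=n-1$.

\begin{defn}[{\cite[Definition 1.1]{BHJ}}]
	Let $1\leq m\leq n-1$. For an orthonormal basis $e_1,\cdots,e_n$ of a tangent space of $(M^n,g)$, put
	\[\C_m(e_1,\cdots,e_m):=\sum_{p=1}^m\sum_{q=p+1}^n\sec(e_p,e_q).\]
	We write $\C_m\geq0$ (resp. $\C_m>0$) when this inequality holds for all such bases.
\end{defn}

It is convenient to look at the directions that are left out. Let $k=n-m$, and let $R_g$ be the scalar curvature. For a $k$-plane $W$, let $R_g(W)=\sum_{a\ne b}\sec(w_a,w_b)$, where $\{w_a\}$ is an orthonormal basis of $W$. Directly from the definition (see also \cite[Remark 1.2]{BHJ}),
\begin{equation}\label{eq-intro:E}
	E_g(W):=R_g-R_g(W)=2\,\C_m(e_1,\cdots,e_m)\qquad\text{for }W=\{e_1,\cdots,e_m\}^\perp.
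\end{equation}

Brendle-Hirsch-Johne \cite{BHJ} proved that a closed manifold $T^m\times Y^{n-m}$ has no metric with $\C_m>0$ when $n\leq7$, and Chu-Kwong-Lee \cite{CKL} classified the metrics with $\C_m\geq0$ when $n\leq5$. The main theorem of \cite{Xu} shows that neither result holds in all dimensions. Our purpose is to give it a simpler proof.

\begin{theorem}[{\cite[Theorem 1.4]{Xu}}]\label{thm-intro:main}
	Let $m\geq2$ and $k=n-m\geq2$. Given a smooth function $F>0$ on $T^m$ and the unit round metric $h$ on $S^k$, equip $S^k\times T^m$ with
	\begin{equation}\label{eq-intro:metric}
		g=\epsilon^2F^2h+F^{-\frac{2k}{m-1}}\sum_{i=1}^m dx_i^2.
	\end{equation}
	The unit vectors $e_i=\p_{x_i}/|\p_{x_i}|$ satisfy
	\begin{equation}\label{eq-intro:formula}
		\C_m(e_1,\cdots,e_m)=k\Big[\frac{k(m-2)}{2(m-1)}-1\Big]F^{\frac{2k}{m-1}-2}\sum_{i=1}^m\Big(\frac{\p F}{\p x_i}\Big)^2.
	\end{equation}
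	Suppose that $n(m-2)\geq m^2-2$, and that $\epsilon>0$ is small in terms of $n$ and $\|\log F\|_{C^2}$. Then $\C_m\geq0$. If moreover $n(m-2)>m^2-2$, then $\C_m>0$ wherever $dF\ne0$.
\end{theorem}

We also prove the two statements that complete this theorem to a sharp result. The first is \cite[Corollary 1.5]{Xu}, without the assumption made there that $F$ is Morse.

\begin{cor}\label{cor-intro:positive}
	Let $n(m-2)>m^2-2$, let $F$ be non-constant, and let $\epsilon$ be small as in Theorem \ref{thm-intro:main}. Then \eqref{eq-intro:metric} is a smooth limit of metrics with $\C_m>0$ everywhere.
\end{cor}

\begin{theorem}[{\cite{CKL} for $n\leq5$, \cite[Theorem 1.6]{Xu} for $n=6$}]\label{thm-intro:rigidity}
	Let $1\leq m<n\leq6$, and let $Y^{n-m}$ be closed and connected. Every metric on $T^m\times Y$ with $\C_m\geq0$ is isometrically covered by a product $X\times\RR^m$, where $X$ is closed and $\Ric_X\geq0$.
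\end{theorem}

The splitting stated in \cite{Xu} has to be read up to a covering, as in \cite{CKL}. Indeed, the mapping torus of an irrational rotation of the round $S^2$ is diffeomorphic to $S^1\times S^2$ and has $\C_1\geq0$, but is not a Riemannian product.

Let us explain the idea. Given a hypersurface $\Sigma$ moving with normal speed $v$, we replace $g$ by its \textit{symmetrization} $g_\Sigma+v^2dt^2$, and record the change of $E_g$ (Lemma \ref{lemma-sym:identity}). For a coordinate hypersurface of \eqref{eq-intro:metric}, symmetrizing just freezes one variable of $F$. After $m$ steps we reach a product metric, and \eqref{eq-intro:formula} is read off from the principal curvatures of the $m$ hypersurfaces. The reflections of $S^k$ then show that the torus directions minimize $\C_m$. This replaces the computation of the curvature tensor and the estimates for general frames in \cite{Xu}. The curvature formulas for warped products and conformal changes are not needed either.

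For rigidity we apply the same lemma to area minimizers. The proof in \cite{Xu} modifies those of \cite{BHJ} and \cite{CKL}. It needs separate estimates for the top, intermediate and bottom slices of a weighted slicing, a gradient estimate for the weights, and the further condition $n(m-1)\leq m^2+m$. Symmetrization preserves $n$ and $m$, so the single inequality \eqref{eq-rig:Q} takes the place of all of these.

Several of our ingredients are borrowed. Symmetrization comes from the study of scalar curvature, where it is due to Fischer-Colbrie--Schoen \cite{FCS} and Gromov-Lawson \cite{GL}; see \cite[Section 1.6.5]{Gromov}. The minimality of the coordinate hypersurfaces is part of how Xu found \eqref{eq-intro:metric}; see \cite[Section 2.1]{Xu}. Our foliation argument follows Andersson-Cai-Galloway \cite{ACG} and Bray-Brendle-Neves \cite{BBN}. Such foliations are also used in \cite{CKL,Xu}, and Zhu \cite{Zhu} combined them with symmetrization for scalar curvature. Chen-Hong \cite{CH1,CH2} have developed a different induction for $\C_m$, based on a spectral condition whose coefficient changes at every step.

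The closest work on Theorem \ref{thm-intro:main} is a recent preprint of Labbi \cite[Theorem D, Lemma 6.1]{Labbi}. It shows that the 7-dimensional examples, and metrics of the same kind in higher dimensions, satisfy $R_g\geq k(k-1)\lambda_{\max}$, where $\lambda_{\max}$ is the top eigenvalue of the curvature operator. This implies $\C_m\geq0$, so we claim no novelty for the use of $\lambda_{\max}$ in Part 2 of our proof. We have not seen the proof of Labbi's lemma, and so cannot compare it with ours in detail. Theorem \ref{thm-intro:rigidity} is used there as a quoted result.

\vspace{12pt}

Section \ref{sec:examples} contains the symmetrization identity and the complete proofs of Theorem \ref{thm-intro:main} and Corollary \ref{cor-intro:positive}. Section \ref{sec:rigidity} contains the proof of Theorem \ref{thm-intro:rigidity}. The separate results of \cite{Xu} on diameter and Urysohn width are not treated here.

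\vspace{12pt}

\textbf{Notations.} For a hypersurface $\Sigma$ with unit normal $N$, we set $A(X,Y)=\langle\D_XN,Y\rangle$ and $H=\tr A$. The restriction of $A$ to a subspace $W$ is $A_W$. A variation with velocity $vN$ changes the mean curvature at the rate
\begin{equation}\label{eq-intro:Jacobi}
	Lv:=-\Delta_\Sigma v-\big(|A|^2+\Ric(N,N)\big)v.
\end{equation}

\section{Symmetrization and the Counterexamples}\label{sec:examples}

\subsection{Symmetrization along a hypersurface}

\begin{lemma}\label{lemma-sym:identity}
	Let $\Sigma$ be a two-sided immersed hypersurface in $(M^n,g)$, let $v>0$ be a smooth function on $\Sigma$, and let $g'=g_\Sigma+v^2dt^2$ on $\Sigma\times S^1$. For every $k$-plane $W$ tangent to $\Sigma$,
	\begin{equation}\label{eq-sym:identity}
		E_{g'}(W)=E_g(W)+\frac{2Lv}v+Q,\qquad Q:=H^2+|A|^2+|A_W|^2-(\tr A_W)^2.
	\end{equation}
\end{lemma}

\begin{proof}
	Summing the Gauss equation over $T\Sigma$ and over $W$ gives
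	\[R_g=R_\Sigma+2\Ric(N,N)+|A|^2-H^2,\qquad R_g(W)=R_\Sigma(W)+|A_W|^2-(\tr A_W)^2.\]
	Subtract, and eliminate $\Ric(N,N)$ using \eqref{eq-intro:Jacobi}:
	\[E_g(W)+\frac{2Lv}v+Q=R_\Sigma-R_\Sigma(W)-\frac{2\Delta_\Sigma v}v.\]
	The right hand side is unchanged when $g$ is replaced by $g'$. The slices $\{t=\text{const}\}$ of $g'$ are totally geodesic and move with speed $v$, so for them $Lv=0$ and $Q=0$.
\end{proof}

\subsection{Verification of the counterexamples}

\begin{proof}[Proof of Theorem \ref{thm-intro:main}]
	We consider any metric
	\begin{equation}\label{eq-sym:general}
		g=\epsilon^2\rho^2h+u^2\sum_{i=1}^m dx_i^2,
	\end{equation}
	where $\rho,u$ are positive functions on $T^m$. The theorem concerns $\rho=F$, $u=F^{-k/(m-1)}$. We work at a point $(p,c)\in S^k\times T^m$, and set $W_0=T_pS^k$.

	\vspace{6pt}

	\textit{Part 1: the torus directions.} The hypersurfaces $\{x_i=\text{const}\}$ move with speed $u$. Their principal curvatures are $e_i(\log\rho)$ in the $k$ sphere directions and $e_i(\log u)$ in the other $m-1$ directions. Let $H_i$ and $Q_i$ be the resulting values of $H$ and $Q$, with $W=W_0$.

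	Symmetrizing along $\{x_i=c_i\}$ with $v=u$, and renaming $t$ as $x_i$, amounts to substituting $x_i=c_i$ in $\rho$ and $u$. By Lemma \ref{lemma-sym:identity}, this adds $2e_i(H_i)+Q_i$ to $E_g(W_0)$. The added term depends only on the values of $\rho,u$ on the $i$-th coordinate line through $c$, so it is not affected by freezing the other variables. Freezing all $m$ variables in turn gives the product of a round sphere and a flat metric, for which $E(W_0)=0$. Hence
	\begin{equation}\label{eq-sym:sum}
		E_g(W_0)=-\sum_{i=1}^m\big(2e_i(H_i)+Q_i\big).
	\end{equation}
	For \eqref{eq-intro:metric}, the principal curvatures are $e_i(f)$ and $-\frac k{m-1}e_i(f)$, where $f=\log F$. Thus $H_i\equiv0$, and
	\begin{equation}\label{eq-sym:kappa}
		E_g(W_0)=\kappa\sum_{i=1}^m e_i(f)^2,\qquad
		\kappa=k^2-2k-\frac{k^2}{m-1}=\frac{k\big[n(m-2)-(m^2-2)\big]}{m-1}.
	\end{equation}
	By \eqref{eq-intro:E}, this is \eqref{eq-intro:formula}.

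	\vspace{6pt}

	\textit{Part 2: the torus directions minimize $\C_m$.} Let $\Lambda$ bound the $C^2$ norms of $\log\rho$ and $\log u$. In the coordinates $x=c+\epsilon y$,
	\[\epsilon^{-2}g=\rho(c+\epsilon y)^2h+u(c+\epsilon y)^2\sum_{i=1}^m dy_i^2.\]
	At $y=0$, its 2-jet is within $O(\epsilon)$ of that of the product metric obtained by putting $\epsilon=0$ on the right. Its curvature operator is therefore $\mathcal R=\rho(c)^{-2}P+O(\epsilon)$, where $P$ is the orthogonal projection onto $\Lambda^2W_0$, and the constants depend only on $n$ and the bound $\Lambda$.

	Let $w,w'\in W_0$ be orthonormal. The reflections of $S^k\subset\RR^{k+1}$ along $w$ and along $w'$ are isometries of $g$ fixing $(p,c)$, so they commute with $\mathcal R$. The only bivectors reversed by both are the multiples of $w\wedge w'$. Hence $w\wedge w'$ is an eigenvector, and by rotational symmetry its eigenvalue $K=\rho(c)^{-2}+O(\epsilon)$ does not depend on $w,w'$. Being symmetric, $\mathcal R$ also preserves $(\Lambda^2W_0)^\perp$, where its eigenvalues are $O(\epsilon)$.

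	So for $\epsilon\leq\epsilon_0(n,\Lambda)$, the largest eigenvalue is $K$. All sectional curvatures of $\epsilon^{-2}g$ at $(p,c)$ are then at most $K$, with equality in $W_0$. This gives $R_g(W)\leq R_g(W_0)$, that is,
	\begin{equation}\label{eq-sym:min}
		E_g(W)\geq E_g(W_0)\qquad\text{for every $k$-plane }W.
	\end{equation}
	The remaining assertions follow from \eqref{eq-sym:kappa} and \eqref{eq-sym:min}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-intro:positive}]
	Here norms and $\Delta$ refer to $\sum dx_i^2$. Let $b>0$ be the average of $|df|^2$ on $T^m$, and solve $2k\Delta\varphi=|df|^2-b$. Let $g_t$ be the metric \eqref{eq-sym:general} with $\rho=Fe^{t\varphi}$ and $u=F^{-k/(m-1)}$. In Part 2 we may take $\Lambda=1+n\|f\|_{C^2}$, so that \eqref{eq-sym:min} holds for $g_t$ for all small $t\geq0$.

	The principal curvatures in Part 1 are $O(|df|)$ at $t=0$, and they change by $O(t)$. Hence $Q_i$ changes by $O(t|df|+t^2)$. Also $H_i=kt\,e_i(\varphi)$, so $e_i(H_i)=ktu^{-2}\p_{x_i}^2\varphi+O(t|df|)$. By \eqref{eq-sym:sum} and Young's inequality,
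	\[u^2E_{g_t}(W_0)\geq(\kappa-t)|df|^2+bt-C\big(t|df|+t^2\big)\geq bt-C't^2>0\]
	for small $t>0$, since $\kappa>0$. Now apply \eqref{eq-sym:min}.
\end{proof}

\section{Rigidity in Dimension at Most 6}\label{sec:rigidity}

The counterexamples come from minimal hypersurfaces with $Q\leq0$ and $A\ne0$. We first check that this cannot occur in low dimensions. Set
\[\theta=\frac{(k-1)(m-1)}{n-1}=1+\frac{n(m-2)-(m^2-2)}{n-1}.\]
When $n\leq6$ we have $(k-1)(m-1)\leq\frac14(n-2)^2\leq n-2$, so $\theta<1$. In the setting of Lemma \ref{lemma-sym:identity}, let $\pi$ be the traceless part of the orthogonal projection of $T\Sigma$ onto $W$. Then $|\pi|^2=\frac{k(m-1)}{n-1}$ and $\tr A_W=\langle A,\pi\rangle+\frac k{n-1}H$. By Cauchy-Schwarz,
\[(\tr A_W)^2-|A_W|^2\leq\frac{k-1}k(\tr A_W)^2\leq\big(\sqrt\theta\,|A|+|H|\big)^2,\]
and therefore
\begin{equation}\label{eq-rig:Q}
	Q\geq(1-\theta)|A|^2-2\sqrt\theta\,|A||H|.
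\end{equation}

We will use the classical existence and regularity theorem for area minimizers (see \cite[Chapter 7]{Simon}): in a closed oriented Riemannian manifold of dimension $2\leq d\leq7$, each nonzero class in $H_{d-1}(\,\cdot\,;\ZZ)$ contains an integral cycle of least mass, and this cycle is a sum of smooth closed oriented embedded hypersurfaces with positive integer multiplicities.

\begin{defn}
	Let $0\leq j\leq m$. A metric of type $j$ is a metric
	\[g=g_B+\sum_{i=1}^j u_i^2dt_i^2\qquad\text{on }B^{n-j}\times(\RR/\ZZ)^j,\]
	where $B$ is closed, connected and oriented, the $u_i$ are smooth positive functions on $B$, and there are classes $\alpha_1,\cdots,\alpha_{m-j}\in H^1(B;\ZZ)$ whose product is nonzero in real cohomology. For $x\in B$, we let $\mu_g(x)$ be the minimum of $E_g(W)$ over the $k$-planes $W\subset T_xB$.
\end{defn}

\begin{lemma}\label{lemma-rig:induction}
	Let $n\leq7$ and $\theta<1$. If $g$ has type $j$ and $\mu_g\geq0$, then the $u_i$ are constant, and $B$ is isometrically covered by $X^k\times\RR^{m-j}$ with $X$ closed. In particular $\mu_g\equiv0$, as one sees by taking $W=TX$.
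\end{lemma}

\begin{proof}
	We use downward induction on $j$. For $j=m$ the only choice is $W=TB$. Since $B$ is totally geodesic, $\mu_g=R_g-R_B$. Adding the circles one at a time with the standard formula $R_{g_\Sigma+v^2dt^2}=R_\Sigma-2v^{-1}\Delta_\Sigma v$, we find
	\[\mu_g=-2\sum_i\frac{\Delta_Bu_i}{u_i}-2\sum_{l<i}\frac{\langle\D u_l,\D u_i\rangle}{u_lu_i}
	=-2\Delta_B\psi-|\D\psi|^2-\sum_i|\D\log u_i|^2,\]
	where $\psi=\sum\log u_i$. Integration over $B$ shows that the $u_i$ are constant.

	Now let $j<m$. To an immersed hypersurface $S\to B$ we associate $\Sigma=S\times T^j$. The area and the quantities $A,H,L$ will always be those of $\Sigma$, and functions on $S$ are viewed as $T^j$-invariant functions on $\Sigma$. The area equals $\int_Su_1\cdots u_j$, which is the volume of $S$ in a metric conformal to $g_B$. We can thus minimize it in the Poincar\'e dual of $\alpha_{m-j}$.

	By duality there is $\beta\in H^k(B;\RR)$ with $\int_B\alpha_1\cdots\alpha_{m-j}\,\beta\ne0$. Hence some component $S$ of the minimizer has $\int_S\alpha_1\cdots\alpha_{m-j-1}\,\beta\ne0$, and we fix this $S$. No immersion homotopic to the inclusion $S\subset B$ has smaller area, since otherwise it could replace one copy of $S$ in the minimizing cycle. We call such an immersion \textit{minimizing} if its area equals that of the inclusion.

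	For any immersion $S\to B$ and any $v>0$ on $S$, the symmetrization $g'$ has type $j+1$. By \eqref{eq-sym:identity}, \eqref{eq-rig:Q} and $\mu_g\geq0$,
	\begin{equation}\label{eq-rig:key}
		\mu_{g'}\geq\frac{2Lv}v+(1-\theta)|A|^2-2|A||H|.
	\end{equation}

	\textit{Part 1: every minimizing immersion has $A=0$ and $L=-\Delta_S$.} For such an immersion $H=0$, and the first eigenvalue $\lambda$ of $L$ on $C^\infty(S)$ is nonnegative. Let $v>0$ be a first eigenfunction. Then \eqref{eq-rig:key} gives $\mu_{g'}\geq2\lambda+(1-\theta)|A|^2\geq0$. By induction, $v$ and the $u_i|_S$ are constant, $S$ is isometrically covered by $X\times\RR^{m-j-1}$, and $\mu_{g'}\equiv0$. Hence $A=0$ and $\lambda=0$. So $L1=0$, which gives $L=-\Delta_S$.

	\vspace{6pt}

	\textit{Part 2: every minimizing immersion has a product collar.} Let $H[w]$ be the mean curvature of the normal graph of $w\in C^{2,1/2}(S)$, and let a bar denote the average over $S$. Consider the map $w\mapsto\big(H[w]-\overline{H[w]},\,\overline w\big)$, whose first component lies in the space of $C^{0,1/2}$ functions of average zero. By Part 1, its derivative at $0$ is the isomorphism $w\mapsto(-\Delta_Sw,\overline w)$. By the inverse function theorem and elliptic regularity, the preimages of $(0,s)$ give a smooth family $\Sigma_s$, $0\leq s\leq\delta$, with constant mean curvatures $H(s)$. Its normal speed $v_s$ satisfies $v_0=1$, so we may assume $v_s>0$. We parametrize the family so that its velocity is normal. Then $Lv_s=H'(s)$.

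	Symmetrize along $\Sigma_s$ with $v=v_s$. By induction, $\mu_{g'}$ cannot be positive everywhere. Evaluating \eqref{eq-rig:key} at a point where $\mu_{g'}\leq0$ gives
	\[H'(s)\leq C|H(s)|,\qquad C=\max_{0\leq s\leq\delta}\,\max_{\Sigma_s}\,v_s|A|.\]
	Since $H(0)=0$, Gronwall's inequality yields $H(s)\leq0$. The area is thus non-increasing, and every $\Sigma_s$ is minimizing. By Part 1, all the $\Sigma_s$ are totally geodesic and $\Delta_Sv_s=-H'(s)=0$. So $v_s$ depends only on $s$, and after reparametrizing $s$, the family pulls $g$ back to $g_\Sigma+ds^2$. In particular, it is given by the normal exponential map.

	\vspace{6pt}

	\textit{Part 3: global splitting.} Let $\Phi(x,s)=\exp_x(sN)$ be the normal exponential map of the original $\Sigma$. Consider the set of $r\geq0$ such that $\Phi^*g=g_\Sigma+ds^2$ on $\Sigma\times[0,r]$. It is closed and contains $0$. If it contains $r$, then $\Phi(\cdot,r)$ is a minimizing immersion, and Part 2 extends the identity beyond $r$. So the identity holds for all $s\geq0$, and by reversing $N$, for all $s\in\RR$.

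	The map $\Phi$ is the product of the identity of $T^j$ with a map $S\times\RR\to B$. The latter is a local isometry with complete domain, hence a covering, and the pullbacks of the $u_i$ do not depend on $s$. The conclusions about $S$ and $u_i|_S$ in Part 1 now complete the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-intro:rigidity}]
	After passing to a double cover if necessary, we may assume that $Y$ is oriented. The classes $[dx_1],\cdots,[dx_m]$ show that the metric has type $0$, and $\mu_g\geq0$ by \eqref{eq-intro:E}. Lemma \ref{lemma-rig:induction} provides the covering by $X\times\RR^m$. If $e$ is a unit vector tangent to $X$, and $e_2,\cdots,e_m$ are orthonormal in $\RR^m$, then $\Ric_X(e,e)=\C_m(e,e_2,\cdots,e_m)\geq0$.
\end{proof}

\begin{remark}
	The proof also applies when $n=7$ and $m\ne3,4$, since then $\theta<1$. In the two excluded cases $\theta=1$, and Theorem \ref{thm-intro:main} provides the counterexamples.
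\end{remark}

\end{document}
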